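\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\mce}{\mathcal{E}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\title[The Width Conjecture and Jentzsch-type theorems]{Zeros of Taylor polynomials and optimal approximants:\\ the Width Conjecture and sharp Jentzsch-type theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how wide a region along a ray can be if it contains no zeros of the Taylor polynomials of an entire function of order $\lambda$. The Width Conjecture of Saff and Varga predicts that the critical width at distance $r$ is $r^{1-\lambda/2}$. We show that the conjecture is false, and that the critical width is $r^{1-2\lambda/5}$. The same exponent governs the zeros of optimal polynomial approximants in the Hardy space.
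\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Let $g(z)=\sum_{m\ge0}a_mz^m$ be analytic near the origin, and let $s_n=s_n(g)$ be its Taylor polynomial of order $n$. If $g$ lies in the Hardy space $H^2$ of the unit disk $\bbD$, then $s_n$ is the best approximation to $g$ by a polynomial of degree at most $n$. Similarly, for $f\in H^2$ with $f(0)\ne0$, the \emph{optimal polynomial approximant} of order $n$ to $1/f$ is the polynomial $p_n$ of degree at most $n$ for which $\|p_nf-1\|_{H^2}$ is least. This paper is about the regions that the zeros of these two families can avoid.

Jentzsch \cite{Je} proved that the zeros of the $s_n$ accumulate at every point of the circle of convergence. B\'en\'eteau, Khavinson, Liaw, Seco and Simanek \cite[Theorems 6.1 and 6.2]{BKLSi} obtained an analogue for optimal approximants, in a large family of weighted Hardy spaces, when the limit of the approximants has a singularity on the unit circle. They proposed a finer study of the geometry of the zeros, and the survey \cite{BC} asks whether there are regions or rays that the zeros avoid.

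We consider the case in which the limit function is entire. The circle of convergence is then replaced by the point at infinity, and the problem is to decide how close the zeros must come to a given ray. For Taylor polynomials this problem has a long history. Carlson \cite{Ca} and Rosenbloom \cite{Ro} showed that, for a function of positive order, the zeros meet every sector with vertex at the origin; see also Ganelius \cite{Ga}. Narrower regions can be missed. Following work of Newman and Rivlin \cite{NR}, Saff and Varga \cite{SV} proved that no Taylor polynomial of $e^z$ vanishes in the parabolic region $y^2\le4(x+1)$, $x>-1$. They conjectured that this example is typical of the worst case. For positive $\tau$, $K$ and $x_0$, put
\[
S_\theta(\tau)=e^{i\theta}\{x+iy:\ |y|\le Kx^{1-\tau/2},\ x\ge x_0\}.
\]

\medskip
\noindent\textbf{Width Conjecture} (\cite{SV,ESV}). \emph{If $g$ is entire of order $\lambda>\tau$, then every region $S_\theta(\tau)$ contains a zero of some Taylor polynomial of $g$.}
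\medskip

The monograph of Edrei, Saff and Varga \cite{ESV} supports the conjecture with precise asymptotics for the Mittag-Leffler functions and a further special class. Vargas \cite{Va} treats a class of functions with prescribed exponential asymptotics. We know of no earlier result giving a region of power width that works for all entire functions of a given order. Three questions therefore arise.

\begin{itemize}
\item[(i)] Is the Width Conjecture true?
\item[(ii)] For which pairs $(\lambda,\tau)$ must every region $S_\theta(\tau)$ contain zeros?
\item[(iii)] What is the corresponding statement for optimal approximants?
\end{itemize}

The answer to (i) is no, for every positive order. The answer to (ii) is that zeros must occur if and only if $\lambda>5\tau/4$. The same threshold answers (iii) in $H^2$, with the lower order in place of the order.

These results are stated in Section \ref{Width}. Section \ref{Back} collects background and puts the two families of polynomials into a common form. In Section \ref{Extremal} we use an extremal problem for point charges to bound exponential sums from below. This bound is applied in Section \ref{Jentzsch} to prove that zeros occur when $\lambda>5\tau/4$. Section \ref{Sharp} constructs the functions showing that the threshold is exact, and Section \ref{Conc} lists some remaining problems.

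\section{The Width Problem}\label{Width}

It is convenient to use polar coordinates. For $\beta,\kappa>0$ and $\theta\in\bbR$, let
\[
\Omega(\beta,\kappa,\theta)=\{re^{i\varphi}:\ r\ge1,\ |\varphi-\theta|\le\kappa r^{-\beta}\}.
\]
A sequence of polynomials \emph{avoids} a region if the zeros of its nonzero members in that region form a bounded set. We write $\|g\|_r=\max_{|z|=r}|g(z)|$. The order and the lower order of $g$ are the upper and lower limits of $\log\log\|g\|_r/\log r$ as $r\to\infty$.

\begin{theorem}\label{upper}
If the Taylor polynomials of an entire function $g$ avoid $\Omega(\beta,\kappa,\theta)$, then
\[
\log\|g\|_r=O\big(r^{5\beta/2}(\log r)^6\big),\qquad r\to\infty.
\]
\end{theorem}

\begin{theorem}\label{lower}
For all $\beta,\kappa>0$ there are an entire function $g$ and a constant $c>0$ such that the Taylor polynomials of $g$ avoid $\Omega(\beta,\kappa,0)$ and
\[
\log\|g\|_r\ge c\,r^{5\beta/2}(\log r)^{-18}\qquad\text{for all large }r.
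\]
\end{theorem}

Together these answer questions (i) and (ii).

\begin{corollary}\label{width}
Let $\lambda,\tau,K>0$. There is an entire function of order $\lambda$ none of whose Taylor polynomials vanishes in $S_0(\tau)$, for some $x_0$, if and only if $\lambda\le5\tau/4$. In particular, the Width Conjecture fails whenever $\tau<\lambda\le5\tau/4$.
\end{corollary}

\begin{proof}
Outside a large disk, $S_0(\tau)$ lies between $\Omega(\tau/2,K/2,0)$ and $\Omega(\tau/2,2K,0)$. Necessity thus follows from Theorem \ref{upper}. For sufficiency, apply Theorem \ref{lower} with $\beta=2\lambda/5\le\tau/2$ and $\kappa=2K$. By Theorem \ref{upper}, the resulting function has order exactly $\lambda$.
\end{proof}

The next theorem answers question (iii).

\begin{theorem}\label{opa}
Let $\beta,\kappa>0$. Let $g$ be entire of finite order, with no zeros in $\overline\bbD$, and let $p_n$ be the optimal approximants in $H^2$ to $1/f$, where $f=1/g$.
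\begin{itemize}
\item[(A)] If the lower order of $g$ exceeds $5\beta/2$, then the $p_n$ avoid none of the regions $\Omega(\beta,\kappa,\theta)$.
\item[(B)] There is such a function $g$, of order and lower order $5\beta/2$, for which the $p_n$ avoid $\Omega(\beta,\kappa,0)$.
\end{itemize}
\end{theorem}

Our method also proves the conjecture for regularly varying coefficients, whatever their arguments. This covers $e^z$ and the Mittag-Leffler functions.

\begin{prop}\label{concave}
In Theorem \ref{upper}, suppose also that $|a_m|^2\ge|a_{m-1}a_{m+1}|>0$ for all large $m$. Then $\log\|g\|_r=O(r^{2\beta}(\log r)^2)$.
\end{prop}

\noindent\textit{Remark.} The exponent $5/2$ can be explained as follows. Let $\delta$ be the angular width of the region. Each time $\log r$ increases by about $\delta$, one block of about $\delta^{-1}$ coefficients of comparable size can enter without creating zeros. Such a block can have a zero of multiplicity about $\delta^{-1/2}$, and no more. This cancellation allows the next block to start about $\delta^{-3/2}$ places further on. Hence the degree can grow at the rate $\delta^{-5/2}$. Without gaps between the blocks, the rate is the conjectured $\delta^{-2}$.

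\section{Polynomial Inequalities and Orthogonal Polynomials}\label{Back}

Throughout, $C$ and $c$ denote positive constants that may change from line to line, and $D(w,r)$ is the disk with center $w$ and radius $r$.

\subsection{Two classical inequalities}\label{ineq}
Markov's inequality \cite{BE} states that a polynomial $Q$ of degree at most $K$ satisfies
\[
\max_I|Q'|\le 2K^2|I|^{-1}\max_I|Q|
\]
on every interval $I$. By Taylor's formula, it has the following consequence. If $1\le K\le n^3$, and $|Q|\le1$ on some interval of length one in $[-2n,2n]$, then the coefficients of $Q$ and its values on $[-2n,2n]$ are at most $n^{CK}$ in modulus.

We also use the two-constants theorem \cite{Ra}, in the following form. There is an absolute constant $\vartheta\in(0,1)$ with this property: if $\phi$ is analytic with $|\phi|\le b$ in $D(w,20\delta)$, and $|\phi|\le a\le b$ on the segment $[w-\delta,w]$, then $|\phi|\le a^\vartheta b^{1-\vartheta}$ in $D(w,10\delta)$.

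\subsection{Perturbed sections}
Let $h(z)=\sum a_mz^m$ be entire with $a_0\ne0$. We call the functions
\begin{equation}\label{pert}
P_n(z)=\sum_{m=0}^na_mz^m(1+\varepsilon_m(z)),\qquad|z|>1,
\end{equation}
\emph{perturbed sections} of $h$ if two conditions hold:
\begin{itemize}
\item the $\varepsilon_m$ are analytic, and $|\varepsilon_m|\le C_0e^{-m}$ for some constant $C_0$;
\item there is an analytic function $u$ on $\{|z|>1\}$, with $u$ and $1/u$ bounded, such that each $uP_n$ is a polynomial of degree at most $n$ with constant term $a_0$.
\end{itemize}
Taylor polynomials are the case $u=1$, $\varepsilon_m=0$.

\begin{lemma}\label{szego}
Let $g$ be entire with no zeros in $\overline\bbD$, let $g(0)=1$, and put $f=1/g$. There is an entire function $h$ with $h(0)=1$ such that the optimal approximants to $1/f$ are nonzero multiples of the polynomials $uP_n$, for a sequence of perturbed sections $P_n$ of $h$. Moreover,
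\begin{equation}\label{growth}
\|g\|_r\le C\|h\|_{2r},\qquad\|h\|_r\le C\|g\|_{2r},\qquad r\ge1.
\end{equation}
Every entire $h$ with $a_0=1$ and $\sum_{m\ge1}|a_m|e^m\le1/10$ arises in this way, with $C_0=1$.
\end{lemma}

\begin{proof}
Let $\Phi_n$ be the monic orthogonal polynomials for $|f|^2d\theta/2\pi$, and let $\Phi_n^*(z)=z^n\overline{\Phi_n(1/\bar z)}$. We use the following standard facts \cite[Chapter 1]{Si}. The polynomial $\Phi_n^*$ minimizes $\|qf\|_{H^2}$ among polynomials $q$ of degree at most $n$ with $q(0)=1$. We have $|\Phi_n^*|\le|\Phi_n|$ for $|z|\ge1$. Finally, there are numbers $a_m\in\bbD$, $m\ge1$, such that
\begin{equation}\label{rec}
\Phi_m^*=\Phi_{m-1}^*+a_mz\Phi_{m-1},\qquad\Phi_m=z\Phi_{m-1}+\bar a_m\Phi_{m-1}^*,
\end{equation}
and $\|\Phi_m^*f\|_{H^2}^2=(1-|a_m|^2)\|\Phi_{m-1}^*f\|_{H^2}^2$. The approximant $p_n$ is a nonzero multiple of $\Phi_n^*$; see \cite[Section 3]{BKLSS}. Put $a_0=1$ and $h=\sum a_mz^m$.

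If $q(0)=1$, then $\|qf\|^2_{H^2}=1+\|qf-1\|^2_{H^2}$. Hence
\[
|a_m|\le\|\Phi^*_{m-1}f-1\|_{H^2}\le\|s_{m-1}(g)f-1\|_{H^2}\le C\|g\|_RR^{-m},\qquad R\ge2.
\]
This shows that $h$ is entire, that the second inequality in \eqref{growth} holds, and that $\Phi_n^*\to g$ in $\bbD$.

Let $u_m=z^{-m}\Phi_m$ and $u_{-1}=1$. By \eqref{rec}, $|u_m/u_{m-1}-1|\le|a_m|$ for $m\ge1$ and $|z|\ge1$. So $u_m$ converges there to a function $u$ that is bounded above and below, and
\[
\Phi_n^*=\sum_{m=0}^na_mz^mu_{m-1}.
\]
This gives the first inequality in \eqref{growth}. It also gives \eqref{pert}, with $1+\varepsilon_m=u_{m-1}/u$ and $|\varepsilon_m|\le C\sum_{k\ge\max(m,1)}|a_k|$. Under the smallness assumption we may take $C=2$ in the last bound, and hence $C_0=1$.

Conversely, given such an $h$, define $\Phi_n$ by \eqref{rec}. The $\Phi_n^*$ converge locally uniformly to an entire function $g$, with $|g|\ge\prod_{m\ge1}(1-|a_m|)>0$ on $\overline\bbD$. By the Bernstein--Szeg\H{o} theorem \cite[Section 1.7]{Si}, $\Phi_0,\dots,\Phi_n$ are orthogonal for $|\Phi_n^*|^{-2}d\theta$. Letting $n\to\infty$, we see that all the $\Phi_n$ are orthogonal for $|g|^{-2}d\theta$.
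\end{proof}

\section{An Extremal Problem}\label{Extremal}

In this section $n$ is large, $\ell=\log n$, and $c_0,\dots,c_N$ are complex numbers with $N\le n$ and $\max|c_m|=1$. We put
\[
F(w)=\sum_{m=0}^Nc_me^{mw},\qquad\|F\|=\max_{|w|\le n^{-5}}|F(w)|.
\]
Estimates of Tur\'an type \cite{Tu} bound $\|F\|$ from below in terms of the number of terms. The next theorem improves on this count in two ways. A block of $D$ terms dominated by its last term counts only as $\sqrt D$ terms; a square root saving of this kind is familiar from the work of Borwein, Erd\'elyi and K\'os \cite{BEK}. Also, a term that is much smaller than the tail it begins does not count at all.

\begin{theorem}\label{turan}
Let $A\ge0$, $1\le D\le n$ and $\sigma\ge0$. Let $\mce\subset\{0,\dots,N\}$ have $W$ elements, one of which satisfies $|c_e|=1$. Suppose that each index $m$ satisfies at least one of the following:
\begin{itemize}
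\item[(a)] $|c_m|\le\sigma$;
\item[(b)] $e-D\le m\le e$ and $|c_m|\le n^A|c_e|$ for some $e\in\mce$;
\item[(c)] $n^6|c_m|\le\big|\sum_{k\ge m}c_kx^{k-m}\big|$ for some $x\in[1/n,1]$.
\end{itemize}
Then, for $n\ge n_0(A)$,
\[
\sigma+\|F\|\ge\exp\big(-C_AW\sqrt D\,\ell^3\big).
\]
\end{theorem}

We first show how to recover a one-sided sum from $F$. For $0\le m\le N+1$, let $V_m$ be the larger of
\[
\max_{n^{-3}\le x\le1}\Big|\sum_{k\ge m}c_kx^{k-m}\Big|\qquad\text{and}\qquad\max_{1\le x\le n^3}\Big|\sum_{k<m}c_kx^{k-m+1}\Big|.
\]
The polynomial $\sum_{k\le e}c_ky^{e-k}$ equals $c_e$ at $y=0$. By Markov's inequality, at least half of its maximum modulus on $[0,1]$ is attained on $[n^{-3},1]$. Therefore
\begin{equation}\label{edge}
V_{e+1}\ge|c_e|/2,\qquad0\le e\le N.
\end{equation}

\begin{lemma}\label{hermite}
Let $Q$ be a polynomial of degree $K$, where $1\le K\le n^3$, whose zeros are simple and lie in $[-n,n+1]$. If $\max_{[m-1,m]}|Q|=1$, then
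\[
V_m\le n^5\max_{k:\,|c_k|>\sigma}|c_kQ(k)|+n^{CK}(\sigma+\|F\|).
\]
\end{lemma}

\begin{proof}
By Markov's inequality there is a point $a\in(m-1,m)$, at distance at least $1/(4K^2)$ from both endpoints, with $|Q(a)|\ge1/2$. Let $n^{-3}\le x\le1$. Let $q$ be the polynomial of degree less than $K$ that interpolates $x^{k-a}\mathbf 1_{k>a}$ at the zeros of $Q$. Closing the contour to the right gives Hermite's formula
\[
q(k)-x^{k-a}\mathbf 1_{k>a}=\frac{Q(k)}{2\pi i}\int_{a-i\infty}^{a+i\infty}\frac{x^{\zeta-a}\,d\zeta}{Q(\zeta)(\zeta-k)},\qquad k\in\bbR\setminus\{a\}.
\]
Since the zeros of $Q$ are real, $|Q(a+is)|\ge|Q(a)|\max\{1,|s|/3n\}$. Consequently
\begin{equation}\label{interp}
|q(k)-x^{k-a}\mathbf 1_{k>a}|\le C\ell\,|Q(k)|\qquad\text{whenever }|k-a|\ge1/(4K^2).
\end{equation}

By Section \ref{ineq}, $|Q|\le n^{CK}$ on $[-2n,2n]$. Applying \eqref{interp} on $[a+1,a+2]$, we see that the coefficients of $q$ are also at most $n^{CK}$. Cauchy's estimates now give
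\[
\Big|\sum_kc_kq(k)\Big|=\big|\big(q(d/dw)F\big)(0)\big|\le n^{CK}\|F\|.
\]
Multiplying \eqref{interp} by $|c_k|$ and summing, we obtain
\[
x^{m-a}\Big|\sum_{k\ge m}c_kx^{k-m}\Big|\le n^{CK}\|F\|+C\ell\sum_k|c_kQ(k)|.
\]
Here $x^{m-a}\ge n^{-3}$, and the terms with $|c_k|\le\sigma$ contribute at most $n^{CK}\sigma$. This bounds the first quantity in the definition of $V_m$. For the second, take $1\le x\le n^3$, interpolate $x^{k-a}\mathbf 1_{k<a}$, and close the contour to the left.
\end{proof}

The polynomial $Q$ will come from a system of weighted Fekete points. We count these points by means of the classical electrostatic identity of Stieltjes; compare \cite[Section 6.7]{Sz}.

\begin{proof}[Proof of Theorem \ref{turan}]
Put $\Lambda=(A+7)\ell$. For each $e\in\mce$ with $c_e\ne0$, take a copy of the interval $[e-D,e+1]$ with the weight
\[
\omega(s)=n^A|c_e|\exp\big(-\Lambda(s-e)_+^2\big).
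\]
For each $m$ that satisfies (c) and has $c_m\ne0$, take an isolated point at $m$ with the weight $\omega=|c_m|$. Let $X$ be the disjoint union of these intervals and points. Let $K=\lceil C_1W\sqrt D\,\ell^2\rceil$, where $C_1$ is large in terms of $A$. Choose $z_0,\dots,z_K\in X$ to maximize
\[
\prod_j\omega(z_j)\prod_{j<k}|z_j-z_k|.
\]
The maximum is positive, so the $z_j$ are distinct real numbers.

We claim that some $z_j$ is either one of the isolated points or the right endpoint of its interval. Suppose not. Then each $z_j$ can be moved to the right, so maximality gives
\[
G_j:=\sum_{k\ne j}\frac1{z_j-z_k}\le-\frac{\omega'(z_j)}{\omega(z_j)}.
\]
The right side is zero unless $z_j\in(e,e+1)$, where $e$ labels the interval of $z_j$, and it is at most $2\Lambda$ in that case. Let $N_1$ be the number of points of the latter kind. Since $\sum G_j=0$, we get $\sum|G_j|\le4\Lambda N_1$.

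For nonreal $\zeta$ we have
\[
\Big(\sum_j\frac1{\zeta-z_j}\Big)^2=\sum_j\frac1{(\zeta-z_j)^2}+2\sum_j\frac{G_j}{\zeta-z_j}.
\]
Let $I$ be an interval of length $b\ge1$ that contains $N(I)$ of the points. Let $\zeta_I$ lie at height $b$ above the center of $I$, and put $S=\sum_j|\zeta_I-z_j|^{-2}\ge4N(I)/(5b^2)$. The sum on the left has imaginary part $-bS$, so
\[
b^2S^2\le S+2\sum_j\frac{|G_j|}{|\zeta_I-z_j|}.
\]
If $N(I)\ge3$, then $b^2S\ge2$, and it follows that $N(I)^2\le7b^2\sum_j|G_j|/|\zeta_I-z_j|$. Summing over a partition of $\bbR$ into intervals of length $b$ gives
\begin{equation}\label{loop}
\sum_{I:\,N(I)\ge3}N(I)^2\le Cb\,\ell\sum_j|G_j|\le C_Ab\,\ell^2N_1.
\end{equation}

First take $b=1$. The $N_1$ points lie in at most $2W$ of the intervals, so the Cauchy--Schwarz inequality gives $N_1\le4W+(C_AW\ell^2N_1)^{1/2}$. Hence $N_1\le C_AW\ell^2$. Next take $b=D+1$. All the points lie in at most $2W$ of the intervals, so
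\[
K+1\le4W+(C_AWD\ell^2N_1)^{1/2}\le C_AW\sqrt D\,\ell^2.
\]
This is false if $C_1$ is large, and the claim follows.

Say that $z_0$ is the point given by the claim. It is an integer $m$, and $V_m\ge n^6\omega(z_0)$. For an isolated point this is (c). For a right endpoint $m=e+1$ it follows from \eqref{edge}, because $\omega(e+1)=n^{-7}|c_e|$.

Let $Q$ have the zeros $z_1,\dots,z_K$, normalized by $\max_{[m-1,m]}|Q|=1$. Maximality shows that
\[
\omega(s)|Q(s)|\le\omega(z_0)|Q(z_0)|\le\omega(z_0),\qquad s\in X.
\]
By (b) and (c), this implies $|c_kQ(k)|\le\omega(z_0)$ whenever $|c_k|>\sigma$. Moreover, $\omega\ge1$ on some interval of length one, so Section \ref{ineq} gives $\omega(z_0)\ge n^{-CK}$. Lemma \ref{hermite} now yields
\[
(n^6-n^5)\,\omega(z_0)\le n^{CK}(\sigma+\|F\|),
\]
and the theorem follows.
\end{proof}

\section{Jentzsch-Type Theorems}\label{Jentzsch}

Let $P_n$ be perturbed sections of a transcendental entire function $h=\sum a_mz^m$, and suppose that the polynomials $uP_n$ avoid $\Omega(\beta,\kappa,0)$. We regard all functions of $z$ as functions of $w=\log z$, and primes denote derivatives in $w$. Fix $t_0\ge2$ so that no $P_n$ vanishes in
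\[
\{w:\ \Real w\ge t_0-1,\ |\Imag w|\le\kappa e^{-\beta\Real w}\}.
\]
Put $T_m(w)=a_me^{mw}$. For real $t$, let $\mu(t)=\max_m|T_m(t)|$ be the maximal term, and let $\nu(t)$ be the largest index at which it is attained. Then $\log\mu$ is convex, and its right derivative is $\nu$. For large $T$, set
\[
N=\nu(T),\qquad\delta=\frac\kappa{100}e^{-\beta(T+3)},\qquad n=\max\{N,e^{T+1},\delta^{-2}\},\qquad\ell=\log n.
\]

\begin{prop}\label{central}
Let $t_0+1\le t_1\le T$. Assume either that all the $\varepsilon_m$ vanish, or that $\nu(t_1-2)\ge\delta^{-3/2}\ell^7$. Then, for large $T$,
\[
\nu(T)-\nu(t_1)\le C\delta^{-5/2}\ell^6,
\]
where $C$ does not depend on $T$ or $t_1$.
\end{prop}

We begin with some preparations. Only the indices $m\le N$ will be used, and we define $\mu$ and $\nu$ accordingly; this changes nothing for $t\le T$. Write $P=P_N$.

If $t_0\le\Real w\le T+2$ and $|\Imag w|\le50\delta$, then $z=e^w$ is at distance at least $c\delta|z|$ from each zero of the polynomial $uP_m$. Also $u'/u$ is bounded. Hence, at such points,
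\begin{equation}\label{logder}
|P_m'/P_m|\le CN/\delta\le n^2,\qquad0\le m\le N.
\end{equation}

Define the relative tails $\psi_m=1-P_{m-1}/P$ for $1\le m\le N+1$, so that
\begin{equation}\label{diff}
\psi_m-\psi_{m+1}=T_m(1+\varepsilon_m)/P.
\end{equation}
Let $\alpha=n^{-3/\vartheta}$, with $\vartheta$ as in Section \ref{ineq}. By Hurwitz's theorem, the limit of the $P_n$ has no zeros on a fixed neighborhood of the segment $[t_0,t_0+1]$. So $|\psi_m|\le C2^{-m}$ near that segment. We may therefore choose $m_0\le C\ell$ so that, for $m>m_0$, we have $|\varepsilon_m|\le1/2$, and also $|\psi_m(w)|<\alpha$ when $t_0\le\Real w\le t_0+1$ and $|\Imag w|\le\delta$.

Now fix $y\in[-\delta,\delta]$. For $m_0<m\le N$, let $t(m)$ be the least $t\in[t_0,T+1]$ such that
\[
\max\{|\psi_m(t+iy)|,|\psi_{m+1}(t+iy)|\}=\alpha,
\]
and let $t(m)=\infty$ if there is none. If $t(m)$ is finite, put $w_m=t(m)+iy$, and call $m$ \emph{visible} if
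\[
|T_m(w_m)|\ge\alpha n^{-7}|P(w_m)|.
\]
Finally, let $\tau_j=t_0+j\delta$ be the points of a grid in $[t_0,T+1]$. There are $O(\ell/\delta)$ of them. Put $\xi_j=\Real(P'/P)(\tau_j)$. These numbers do not depend on $y$.

\begin{lemma}\label{visible}
There is an absolute constant $A$ with the following property. If $m$ is visible and $\tau_j\le t(m)<\tau_j+\delta$, then
\[
|m-\xi_j|\le D_0:=A\ell/\delta\qquad\text{and}\qquad n^{-A}|P(\tau_j)|\le|T_m(\tau_j)|\le|P(\tau_j)|.
\]
\end{lemma}

\begin{proof}
On the segment $[w_m-\delta,w_m]$, the principal value of $\log(1-\psi_m)$ is at most $2\alpha$ in modulus. Since $1-\psi_m=P_{m-1}/P$ has no zeros, this logarithm extends analytically to $D(w_m,20\delta)$. By \eqref{logder}, it is bounded there by $n^2$. The two-constants theorem shows that it is bounded by $1/10$ in $D(w_m,10\delta)$. The same holds for $\psi_{m+1}$.

By \eqref{diff}, it follows that $|T_m/P|\le1/2$ in $D(w_m,10\delta)$. Thus $\log|P/T_m|$ is a positive harmonic function in this disk, and its value at the center is $O(\ell)$. By Harnack's inequality, its value at $\tau_j$ is $O(\ell)$, and its gradient at $\tau_j$ is $O(\ell/\delta)$. That gradient has length $|(P'/P)(\tau_j)-m|$.
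\end{proof}

\begin{proof}[Proof of Proposition \ref{central}]
We consider the grid points $\tau_k\in[t_1-\delta,T+\delta]$, and put
\[
\Delta_k=\nu(\tau_k+\delta/2)-\nu(\tau_k-\delta/2).
\]
It suffices to bound $\sum\Delta_k$. The terms with $\Delta_k<D_0$ contribute $O(\ell^2\delta^{-2})$, so we assume from now on that $\Delta_k\ge D_0$. Let $W_k$ be the number of indices $j$ for which $\xi_j$ lies in
\[
J_k=[\nu(\tau_k-2\delta)-2\Delta_k,\ \nu(\tau_k+2\delta)+2\Delta_k].
\]

The intervals $J_k$ have overlap $O(\ell)$. Indeed, suppose that $J_{k_1},\dots,J_{k_r}$ have a common point, where $k_1<\dots<k_r$, $r>6$, and all the $\Delta_{k_i}$ lie in $[2^p,2^{p+1})$. Then
\[
(r-6)2^p\le\nu(\tau_{k_r}-2\delta)-\nu(\tau_{k_1}+2\delta)\le2^{p+3},
\]
so $r\le14$. There are $O(\ell)$ possible values of $p$. Consequently, the numbers $v_k=(W_k+\ell)\delta^{-1/2}\ell^4$ satisfy
\begin{equation}\label{sumv}
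v_k\le C\delta^{-3/2}\ell^5,\qquad\sum_kv_k\le C\delta^{-3/2}\ell^6.
\end{equation}
It remains to prove that $\delta\Delta_k\le Cv_k$. We may assume that $\delta\Delta_k\ge2v_k$.

Fix $w=t+iy$ with $|w-\tau_k|\le\delta$, and define visibility with this value of $y$. We shall apply Theorem \ref{turan} to
\[
c_m=\frac{T_m(w)}{\mu(t)},\qquad\sigma=e^{-2v_k}+\frac{|P(w)|}{\mu(t)},\qquad D=2D_0.
\]
The perturbations are negligible:
\begin{equation}\label{err}
\sum_m|c_m|\sup|\varepsilon_m|\le e^{-2v_k}.
\end{equation}
This is trivial if all the $\varepsilon_m$ vanish. Otherwise, note that $e^{-m}|T_m(t)|\le\mu(t-1)\le e^{-\nu(t-1)}\mu(t)$, and use \eqref{sumv} and the hypothesis on $\nu(t_1-2)$.

For each $j$ with $\xi_j\in J_k$, let $e_j$ be the largest visible index $m$ with $\tau_j\le t(m)<\tau_j+\delta$, if there is one. Let $\mce$ consist of these $e_j$, the indices $m\le m_0$, and $\nu(t)$. Then $\mce$ has $O(W_k+\ell)$ elements. The indices $m\le m_0$ satisfy (b) with $e=m$. For $m>m_0$ there are four cases.

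\smallskip
\noindent\emph{Case 1: $m>\nu(t+\delta)+\Delta_k$ or $m<\nu(t-\delta)-\Delta_k$.} In the first situation,
\[
|T_m(t)|\le e^{-m\delta}\mu(t+\delta)\le e^{-\delta\Delta_k}\mu(t).
\]
The second is similar. So (a) holds. In the remaining cases we assume that Case 1 does not apply.

\smallskip
\noindent\emph{Case 2: $t(m)>t$.} By \eqref{diff}, $|T_m(w)|\le4\alpha|P(w)|$. So (a) holds.

\smallskip
\noindent\emph{Case 3: $t(m)\le t$ and $m$ is visible.} Choose $j$ with $\tau_j\le t(m)<\tau_j+\delta$. By Lemma \ref{visible}, we have $\xi_j\in J_k$, $e_j-D\le m\le e_j$, and $|T_m(\tau_j)|\le n^A|T_{e_j}(\tau_j)|$. The last inequality persists at $t\ge\tau_j$, because $m\le e_j$. So (b) holds.

\smallskip
\noindent\emph{Case 4: $t(m)\le t$ and $m$ is not visible.} By \eqref{diff}, $|\psi_m(w_m)|\ge\alpha/2$. Hence
\[
|P(w_m)-P_{m-1}(w_m)|\ge\tfrac12n^7|T_m(w_m)|.
\]
Put $x=e^{t(m)-t}\in[1/n,1]$. Dividing by $x^m\mu(t)$ and using \eqref{err}, we obtain
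\[
\tfrac12n^7|c_m|\le\Big|\sum_{l\ge m}c_lx^{l-m}\Big|+\sigma.
\]
So (a) or (c) holds.

\smallskip
Theorem \ref{turan} now gives $\sigma+\|F\|\ge e^{-v_k}$ for large $T$. On the other hand, \eqref{logder} and \eqref{err} show that $\|F\|\le2\sigma$. Thus $|P(w)|\ge e^{-2v_k}\mu(t)$. Clearly also $|P(w)|\le(n+2)\mu(t)$. We have proved that
\[
\big|\log|P(w)|-\log\mu(\Real w)\big|\le2v_k\qquad\text{whenever }|w-\tau_k|\le\delta.
\]
Since $\log|P|$ is harmonic, it follows that
\[
\frac1{2\pi}\int_0^{2\pi}\log\mu(\tau_k+\delta\cos\varphi)\,d\varphi-\log\mu(\tau_k)\le4v_k.
\]
By convexity,
\[
\log\mu(\tau_k+s)+\log\mu(\tau_k-s)-2\log\mu(\tau_k)\ge(|s|-\delta/2)_+\Delta_k.
\]
Therefore $\delta\Delta_k\le Cv_k$, and \eqref{sumv} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
We may assume that $g$ is transcendental. After a rotation and division by a power of $z$, we may also assume that $\theta=0$ and $a_0\ne0$. Proposition \ref{central}, with $h=g$ and $t_1=t_0+1$, gives
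\[
\nu(T)\le Ce^{5\beta T/2}(T+\log\nu(T))^6.
\]
This forces $\log\nu(T)=O(T)$, and hence $\nu(T)=O(e^{5\beta T/2}T^6)$. Now integrate, and use $\|g\|_r\le2\mu(\log2r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opa}(A)]
Normalize $g(0)=1$, and let $h$ be given by Lemma \ref{szego}. It has the same order and lower order as $g$. Suppose that the $p_n$ avoid $\Omega(\beta,\kappa,\theta)$; after a rotation, $\theta=0$. We have
\[
\frac{\log\mu(t)-\log\mu(0)}t\le\nu(t)\le\log\mu(t+1)-\log\mu(t).
\]
So $e^{\lambda t}\le\nu(t)\le e^{Ct}$ for some $\lambda>5\beta/2$ and all large $t$. In particular $\ell=O(T)$, and Proposition \ref{central} applies with $t_1=T-1$ for all large $T$. It gives $\nu(T)-\nu(T-1)=o(\nu(T))$. This implies $\log\nu(T)=o(T)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{concave}]
Make the same reductions as for Theorem \ref{upper}, and take $y=0$. Apart from a bounded number of exceptions, each $m\le N$ satisfies $|T_m(t)|=\mu(t)$ for some $t\in[t_0+1,T]$. Let $m>m_0$ be such an index. Then $|T_m(t)/P(t)|\ge1/(N+1)>2\alpha$, so $t(m)\le t$ by \eqref{diff}. At $t(m)$ we still have $|T_l|\le|T_m|$ for all $l\ge m$. Hence $\alpha|P|\le(N+1)|T_m|$ there, and $m$ is visible.

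By Lemma \ref{visible}, there are only $O(\ell^2\delta^{-2})$ visible indices. Thus $\nu(T)\le C\ell^2\delta^{-2}$, and we conclude as before.
\end{proof}

\section{Sharpness of the Exponent}\label{Sharp}

We now construct the functions in Theorem \ref{lower} and Theorem \ref{opa}(B) as sums of widely separated blocks. The notation is independent of the last two sections.

Two terms of comparable size must not cancel anywhere in the region. We shall arrange this by making the argument of their ratio stay near $\pm\pi/2$ wherever the ratio has modulus near one. Each block is designed to oscillate, at two places, exactly as fast as the much higher power of $z$ with which the next block begins.

\subsection{A single block}
Let $M$ be a large integer and $\ell=\log M$. The symbol $o(1)$ refers to $M\to\infty$, uniformly in all other variables. Put
\[
U=\ell^6,\qquad N=\lceil M^{1/2}\ell^{-12}\rceil,\qquad E=N\ell^5.
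\]
Choose an odd integer $D=M\ell^{-7}+O(1)$ and an even integer $K=M^{1/2}\ell^{-5}+O(1)$, and let $U_*=MK/(20D)$. We shall use the relations
\[
K^2=o(D),\qquad DU=o(M),\qquad E=o(NU),\qquad NU=o(K),\qquad U=o(U_*).
\]
Polynomials in $x$ will be regarded as functions of $v$, where $x=e^{v/M}$, on the half-strip
\[
\Sigma=\{v:\ \Real v\ge-2U,\ |\Imag v|\le\eta\}.
\]
Here $\eta\in(0,1)$ is a small absolute constant, fixed in Lemma \ref{flat2}. We write $|Q|_1$ for the sum of the moduli of the coefficients of $Q$, and $Q_m$ for its Taylor polynomial of order $m$.

The first lemma gives a polynomial with a zero of high order at $x=1$ whose proper partial sums have no zeros nearby. Its starting point is a Rodrigues formula of the kind that defines the discrete Chebyshev polynomials \cite[Section 2.8]{Sz}.

\begin{lemma}\label{flat1}
There is a polynomial $F$ of degree $D$, with coefficients at most $2+o(1)$ in modulus, that has the following properties on $\Sigma$.
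\begin{itemize}
\item[(i)] For $0\le m<D$ we have $|F_m|\ge(1-o(1))\max\{1,|x|\}^m$. If $|\Real v|\le2U$, then $F_m=\pm1+o(1)$.
\item[(ii)] If $\Real v\le U_*$, then $|F|\le e^{-K}$.
\item[(iii)] If $\Real v\ge U_*$, then $\arg F=o(1)$ and $|F|\ge e^{-M/2}|x|^D$.
\end{itemize}
\end{lemma}

\begin{proof}
Define
\[
\rho(k)=\binom{k+K-1}{K-1}\binom{D-k}K\Big/\binom DK,\qquad V(x)=\sum_{k=0}^{D-K}\rho(k)x^k,
\]
and let $J(x)=(1-x)^KV(x)$. The coefficients of $V$ are positive, and $V(0)=1$. The polynomial $\rho$ has degree $2K-1$, and it vanishes at $-K+1,\dots,-1$ and at $D-K+1,\dots,D$. Therefore
\[
J(x)=1+\sum_{k=1}^D\chi(k)x^k,
\]
where $\chi$, the $K$-th backward difference of $\rho$, is a polynomial of degree $K-1$.

Since $J$ has a zero of order $K$ at $1$, its coefficients annihilate all polynomials of degree less than $K$. In particular, $\sum_{k=1}^D\chi(k)^2=-\chi(0)$. Write $\|\chi\|=\max_{[0,D]}|\chi|$. By Markov's inequality, $|\chi|\ge\|\chi\|/2$ at $cD/K^2$ or more of the integers in $[1,D]$. Hence $\|\chi\|\le CK^2/D=o(1)$.

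Markov's inequality also shows that, on polynomials of degree less than $K$, translation by one differs from the identity by at most $e^{2K^2/D}-1=o(1)$ in this norm. So $\chi(k)=\chi_1(k)+\chi_1(k+1)$ for a polynomial $\chi_1$ with $\|\chi_1\|\le\|\chi\|$. By telescoping, all alternating sums of consecutive values $\chi(k)$, $0\le k\le D$, are $o(1)$.

Let $J^*(x)=x^DJ(1/x)$. As $D$ is odd, $J+J^*$ vanishes at $-1$. By the preceding paragraph,
\[
\frac{J(x)+J^*(x)}{1+x}=\sum_{k=0}^{D-1}\sigma_kx^k,\qquad\sigma_k=(-1)^k+o(1).
\]
We define
\begin{equation}\label{Fdef}
F(x)=(x-1)\sum_{k=0}^{D-1}\sigma_kx^k=\frac{(x-1)^{K+1}}{1+x}\big(V(x)+x^{D-K}V(1/x)\big).
\end{equation}

For $m<D$ we have $-F_m=\sigma_mx^m+(1-x)\sum_{k<m}\sigma_kx^k$. The quantity $|1-x|\sum_{k<m}|x|^{k-m}$ is bounded on $\Sigma$. Therefore
\[
-\frac{F_m}{(-x)^m}=1+\frac{x-1}{x+1}\big(1-(-x)^{-m}\big)+o(1).
\]
If $|\Real v|\le2U$, the middle term is $o(1)$ and $x^m=1+o(1)$. If $\Real v\ge0$, the middle term is within $O(D/M)$ of a nonnegative number. This proves (i).

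On the circle $|v|=MK/D$ we have $|F|\le3(D+1)e^K$. Since $F$ has a zero of order at least $K$ at $v=0$, the Schwarz lemma gives $|F|\le3(D+1)(e/10)^K\le e^{-K}$ for $|v|\le2U_*$. This proves (ii).

If $\Real v\ge U_*$, then $\arg(x-1)=O(1/U_*)$, while $\arg x^k=O(D/M)$ for $k\le D$. So \eqref{Fdef} gives $\arg F=O(D/M)$ and
\[
|F|\ge c\,|1-1/x|^{K+1}|x|^D\ge c\,(K/40D)^{K+1}|x|^D.
\]
This proves (iii).
\end{proof}

The second lemma gives a polynomial of degree at most $K$ that imitates $x^{NM}=e^{Nv}$ near $v=U$ and near $v=2U$.

\begin{lemma}\label{flat2}
If $\eta$ is small enough, there is a polynomial $\Psi$ of degree at most $K$, positive for real $v$ and with $|\Psi|_1\le e^E$, that has the following properties on $\Sigma$.
\begin{itemize}
\item[(i)] $|\Psi|\ge1/2$. If $|\Real v|\le U/10$, then $\Psi=1+o(1)$. If $\Real v\ge U_*$, then $\arg\Psi=o(1)$.
\item[(ii)] For $s=1,2$, let $y_s$ be the value of $\Psi e^{-Nv}$ at $v=sU$. At any point where $e^{-6}\le|\Psi e^{-Nv}|/y_s\le e^6$, we have $|\arg(\Psi e^{-Nv})|\le1/10$.
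\end{itemize}
\end{lemma}

\begin{proof}
Let $q=\lceil\ell^2\rceil$, $d=\lceil\ell^3\rceil$ and $\phi(v)=M(e^{v/M}-1)$. Define
\[
\Pi(v)=\Big(\frac{2\phi(v)}U\Big)^{2d}\prod_{s=1}^2\Big(\frac{\phi(v-sU)^2+q^2/4}{U^2}\Big)^q,\qquad\Gamma=1+\Pi,
\]
and
\[
R(v)=\int_0^\infty e^{-t}\,\Gamma(v+t)\,dt,\qquad\Psi=R^N.
\]
The function $\Gamma$ is a polynomial in $x$ of degree $O(\ell^3)$, with $|\Gamma|_1=e^{O(\ell^4)}$. The integral replaces $x^k$ by $x^k/(1-k/M)$, so the same is true of $R$. This gives the bounds for the degree of $\Psi$ and for $|\Psi|_1$.

For $|v|\le U/4$ we have $|\Pi|\le e^{-d}$. Suppose next that $v\in\Sigma$ and $|\Real v|\ge U/10$. We have $\phi'=1+\phi/M$, and $|\phi^2+q^2/4|\ge c(|\phi|^2+q^2)$ at the points $v-sU$. Logarithmic differentiation then gives $|\Pi'/\Pi|\le C$, with $C$ absolute. Since $\Pi$ is positive at the real points of this set, $|\arg\Pi|\le C\eta$ there. Thus, for small $\eta$, we have throughout $\Sigma$
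\[
\Real\Gamma\ge1-e^{-d},\qquad|\arg\Gamma|\le C\eta\le1/10,\qquad|\Gamma'/\Gamma|\le C.
\]
It follows that $\Real R\ge1-e^{-d}$ and $|R|\ge c|\Gamma|$. In particular, $|\Psi|\ge1/2$.

If $|\Real v|\le U/10$, split the integral defining $R$ at $t=U/10$. This gives
\[
|R-1|\le e^{-d}+e^{O(\ell^4)-U/20},
\]
so $\Psi=1+o(1)$. If $\Real v\ge U_*$, then $\Pi'/\Pi=O(d/U_*)$. Hence $\arg\Gamma$ and $\arg R$ are $O(d/U_*)$, and $\arg\Psi=O(Nd/U_*)=o(1)$. This proves (i).

For (ii), put $\gamma=N(\log R-v)$, so that $\Psi e^{-Nv}=e^\gamma$. Since $R-R'=\Gamma$, we have $\gamma'=-N\Gamma/R$. Therefore $\gamma'$ is negative on the real axis, and $|\gamma''/\gamma'|\le C$ on $\Sigma$.

We claim that $|\gamma'(sU)|\le1$. Since $q\log\ell=o(d)$, we have $\Pi(sU)\ge1$. Now move $v$ from $sU$ to $sU+t$, where $q\le t\le q+1$. The factor of $\Pi$ centered at $sU$ is multiplied by at least $5^q$. The product of the other factors is multiplied by at least $1-O(q^2/U)$. Hence $R(sU)\ge c(5/e)^q\,\Gamma(sU)$, which proves the claim.

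For real $t\ge-2U$ it follows that
\[
|\gamma'(t)|\le C\big(1+|\gamma(t)-\gamma(sU)|\big).
\]
Indeed, if $|t-sU|\le1$, this comes from the claim. Otherwise, integrate $\gamma'$ over the interval of length one that ends at $t$ and lies between $t$ and $sU$. Consequently, for $v\in\Sigma$ and $t=\Real v$,
\[
|\gamma(v)-\gamma(t)|\le C\eta\big(1+|\gamma(t)-\gamma(sU)|\big).
\]
Fix $\eta$ so that $C\eta\le1/100$ here. If $|\Real\gamma(v)-\gamma(sU)|\le6$, then $|\gamma(t)-\gamma(sU)|\le7$, and so $|\Imag\gamma(v)|\le1/10$.
\end{proof}

Given $H\in[NU/2,2NU]$, we now define the block $B$ and its normalization $Y$ by
\[
B=F+e^{-H}\Psi,\qquad Y=e^HBe^{-Nv}.
\]

\begin{lemma}\label{block}
The coefficients of $B$ are at most $3$ in modulus, $|B(0)|\ge1/2$, and $\log y_s=-sNU+O(E)$. Moreover, the following hold on $\Sigma$.
\begin{itemize}
\item[(i)] $|B_m|\ge e^{-M}\max\{1,|x|\}^m$ for $0\le m\le D$.
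\item[(ii)] If $m<D$, then $|B_m|\ge1/2$, and $B_m=\pm1+o(1)$ for $|\Real v|\le2U$.
\item[(iii)] $|e^HB|\ge1/5$, and $e^HB=1+o(1)$ for $|\Real v|\le U/10$.
\item[(iv)] $\log|Y|=-N\Real v+O(E)$ for $\Real v\le3U$, and $|Y|\le e^{-5NU/2}$ for $\Real v\ge3U$.
\item[(v)] If $e^{-5}\le|Y|/y_s\le e^5$, where $s=1$ or $2$, then $|\arg Y|\le1/5$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $e^{-H}|\Psi|_1=o(1)$. So the statements on coefficients and on $B_m$ with $m<D$ follow from Lemma \ref{flat1}.

Suppose that $\Real v\le U_*$. Since $H=o(K)$, we have $e^HB=\Psi(1+o(1))$. Also $1/2\le|\Psi|\le e^E\max\{1,|x|\}^K$ and $|x|^D\le e^K$. Together with Lemma \ref{flat2}, these facts give the estimate for $y_s$ and all the remaining assertions in this range.

Suppose that $\Real v\ge U_*$. Then $F$ and $\Psi$ both have argument $o(1)$, so $|B|\ge\frac12(|F|+e^{-H}|\Psi|)$. This gives (i) and (iii). Moreover,
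\[
|Y|\le3(D+1)e^{H+(D/M-N)\Real v}\le e^{-5NU/2}.
\]
This gives (iv), and it shows that (v) is vacuous in this range.
\end{proof}

\subsection{Joining the blocks}

\begin{prop}\label{chain}
Let $\beta,\kappa>0$. There are an entire function $h=\sum a_mz^m$ and numbers $r_1$, $n_1$ with the following properties.
\begin{itemize}
\item[(i)] $a_0=1$ and $\sum_{m\ge1}|a_m|e^m\le1/10$.
\item[(ii)] $\log\|h\|_r\ge c\,r^{5\beta/2}(\log r)^{-18}$ for all large $r$.
\item[(iii)] If $P_n$ are perturbed sections of $h$ with $C_0=1$, then no $P_n$ with $n\ge n_1$ vanishes in $\Omega_1=\Omega(\beta,\kappa,0)\cap\{|z|\ge r_1\}$.
\end{itemize}
\end{prop}

\begin{proof}
Let $r_1$ be large, and define recursively
\[
M_j=\lfloor\eta r_j^\beta/(2\kappa)\rfloor,\qquad r_{j+1}=r_je^{2U_j/M_j},\qquad G_j=N_jM_j.
\]
Here and below, the index $j$ marks the objects associated with $M=M_j$. Then $r_j\to\infty$. Each of $M_j$, $N_j$, $U_j$ and $E_j$ changes by a factor $1+o(1)$ from one step to the next, where $o(1)$ now refers to $r_1\to\infty$, uniformly in $j$.

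Put $H_1=N_1U_1$ and $H_{j+1}=\log(y_{1,j}/y_{2,j})$. By Lemma \ref{block}, $H_{j+1}=N_jU_j+O(E_j)$, so this is an admissible value of $H$. Let $B^{(j)}$ be the corresponding block. Define monomials $Z_j=A_jz^{k_j}$ by
\[
Z_1=e^{2H_1}(z/r_1)^{G_1},\qquad Z_{j+1}=-i\,y_{1,j}\,e^{-H_j}(z/r_j)^{G_j}Z_j,
\]
and set
\[
h(z)=1+\sum_{j\ge1}Z_j(z)B^{(j)}(z/r_j).
\]
Since $k_{j+1}-k_j=G_j>D_j$, the blocks do not overlap.

We first prove (i) and (ii). We have
\[
e^{-o(G_j)}r_j^{-G_j}\le|A_{j+1}/A_j|\le r_j^{-G_j}.
\]
It follows that $|a_m|\le3(r_1/2)^{-m}$, which gives (i). It also follows that $\limsup_m|a_m|^{1/m}\le1/r_j$ for every $j$, so $h$ is entire. In the other direction, $|a_{k_j}|\ge r_j^{-k_j}e^{-k_j/2}$, so $\log\|h\|_{er_j}\ge k_j/2$. For large $j$, at least $cM_j/U_j$ of the radii $r_l$ lie in $[r_j/2,r_j)$. Hence
\[
k_j\ge cG_jM_j/U_j\ge c\,r_j^{5\beta/2}(\log r_j)^{-18}.
\]
Since $r_{j+1}/r_j\to1$, this gives (ii).

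We turn to (iii). Write $v_j=M_j\log(z/r_j)$. By the choice of $M_j$, a point of $\Omega_1$ with $\Real v_j\ge-2U_j$ satisfies $v_j\in\Sigma_j$. Let $S_j=P_{k_j+D_j}$, and let $S_0=P_0$. For $0\le m\le D_j$ we can write
\[
P_{k_j+m}=S_{j-1}+Z_j\widetilde B^{(j)}_m,
\]
where
\[
|\widetilde B^{(j)}_m-B^{(j)}_m|\le3(D_j+1)e^{-k_j}\max\{1,|z|/r_j\}^m.
\]
Since $k_j\ge2M_j$, Lemma \ref{block}(i) shows that $\widetilde B^{(j)}_m=B^{(j)}_m(1+o(1))$ when $v_j\in\Sigma_j$. When $|z|\le r_j$, we have $\widetilde B^{(j)}_m=O(D_j)$.

We prove by induction that, in $\Omega_1$,
\begin{equation}\label{ind}
|S_j|\ge\tfrac1{10}e^{-H_j}|Z_j|,\qquad\text{and}\qquad S_j=Z_jB^{(j)}(1+o(1))\ \text{ if }\Real v_j\ge U_j/2.
\end{equation}
Along the way we show that the sections between $S_j$ and $S_{j+1}$ have no zeros in $\Omega_1$. This will prove (iii), with $n_1=k_1+D_1$.

For $j=1$, \eqref{ind} follows from Lemma \ref{block}(iii), since $|Z_1|\ge e^{2H_1}$ in $\Omega_1$ and $|P_0|\le2$. Assume \eqref{ind} for some $j$. We drop the index $j$, and use a prime for the index $j+1$. Put $X=S/Z'$. The new sections are then $Z'(X+\widetilde B'_m)$, where $0\le m\le D'$.

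Suppose first that $\Real v\le U/2$. By \eqref{ind},
\[
|X|\ge\frac{e^{-N\Real v}}{10y_1}\ge e^{NU/3},
\]
while $\widetilde B'_m=O(D')$. So none of the new sections vanishes, and $|S'|\ge|Z'|$.

Suppose from now on that $\Real v\ge U/2$. Then $\Real v'=(1+o(1))(\Real v-2U)$, so $v'\in\Sigma'$. By \eqref{ind} and the definitions of $Z'$ and $H'$,
\[
X=\frac{iY}{y_1}(1+o(1)),\qquad e^{H'}X=\frac{iY}{y_2}(1+o(1)).
\]

Let $m<D'$. If $\Real v\le3U$, then $\widetilde B'_m=\pm1+o(1)$. By Lemma \ref{block}(v), whenever $1/2\le|X|\le2$, the argument of $X$ is within $1/4$ of $\pi/2$. So $X+\widetilde B'_m\ne0$. If $\Real v\ge3U$, then $X=o(1)$ by Lemma \ref{block}(iv), while $|\widetilde B'_m|\ge1/3$. Again $X+\widetilde B'_m\ne0$.

It remains to consider the complete block, for which
\[
e^{H'}\frac{S'}{Z'}=\frac{iY}{y_2}(1+o(1))+e^{H'}B'(1+o(1)).
\]
We apply parts (iii)--(v) of Lemma \ref{block} in three ranges.
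\begin{itemize}
\item If $U/2\le\Real v\le2U-U/20$, the first term has modulus at least $e^{NU/30}$, and the second has modulus at most $e^{O(E)}$.
\item If $|\Real v-2U|\le U/20$, the second term is $1+o(1)$. Whenever the first term has modulus between $1/2$ and $2$, its argument is within $1/4$ of $\pi/2$.
\item If $\Real v\ge2U+U/20$, the first term is $o(1)$, and the second has modulus at least $1/6$.
\end{itemize}
In each range the sum has modulus at least $1/10$. In the last range, which contains all points with $\Real v'\ge U'/2$, we also get $S'=Z'B'(1+o(1))$. The error here comes only from the present step, so errors do not accumulate. This proves \eqref{ind} for $j+1$.
\end{proof}

\begin{proof}[Proofs of Theorem \ref{lower} and Theorem \ref{opa}(B)]
Let $h$ be given by Proposition \ref{chain}. Its Taylor polynomials are perturbed sections with $C_0=1$, and those with $n<n_1$ have only finitely many zeros altogether. So Theorem \ref{lower} holds with $g=h$. By Theorem \ref{upper}, the order and the lower order of $h$ both equal $5\beta/2$.

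Next let $g$ correspond to $h$ as in the last part of Lemma \ref{szego}. By \eqref{growth}, $g$ has the same order and lower order as $h$. The optimal approximants to $1/f$, where $f=1/g$, are multiples of the polynomials $uP_n$, for perturbed sections $P_n$ with $C_0=1$. By Proposition \ref{chain}(iii), they avoid $\Omega(\beta,\kappa,0)$.
\end{proof}

\section{Concluding Remarks}\label{Conc}

\subsection{} Theorems \ref{upper} and \ref{lower} differ by a power of $\log r$, which we have not tried to optimize. We do not know whether a function of order $5\beta/2$ and positive type can have Taylor polynomials that avoid a region $\Omega(\beta,\kappa,\theta)$.

\subsection{} The Taylor series built in Section \ref{Sharp} have long gaps, and Proposition \ref{concave} shows that some irregularity of the coefficients is necessary. It would be interesting to know which weaker regularity conditions restore the exponent of Saff and Varga.

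\subsection{} In Theorem \ref{opa}(A), the lower order is used only to ensure that the perturbations in \eqref{pert} are negligible at the relevant radii. We have not proved the statement with the order in its place. For the Bergman and Dirichlet spaces considered in \cite{BKLSi}, the recursion \eqref{rec} is not available, and the width problem for optimal approximants remains open.

\begin{thebibliography}{99}

\bibitem{BC} C. B\'en\'eteau and R. Centner, \emph{A survey of optimal polynomial approximants, applications to digital filter design, and related open problems}, arXiv:2102.01725.

\bibitem{BKLSi} C. B\'en\'eteau, D. Khavinson, C. Liaw, D. Seco, and B. Simanek, \emph{Zeros of optimal polynomial approximants: Jacobi matrices and Jentzsch-type theorems}, arXiv:1606.08615.

\bibitem{BKLSS} C. B\'en\'eteau, D. Khavinson, C. Liaw, D. Seco, and A. A. Sola, \emph{Orthogonal polynomials, reproducing kernels, and zeros of optimal approximants}, J. London Math. Soc. \textbf{94} (2016), 726--746.

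\bibitem{BE} P. Borwein and T. Erd\'elyi, \emph{Polynomials and Polynomial Inequalities}, Springer, 1995.

\bibitem{BEK} P. Borwein, T. Erd\'elyi, and G. K\'os, \emph{Littlewood-type problems on $[0,1]$}, Proc. London Math. Soc. \textbf{79} (1999), 22--46.

\bibitem{Ca} F. Carlson, \emph{Sur les fonctions enti\`eres}, Ark. Mat. Astr. Fys. \textbf{35A} (1948), no. 14.

\bibitem{ESV} A. Edrei, E. B. Saff, and R. S. Varga, \emph{Zeros of Sections of Power Series}, Lecture Notes in Math. 1002, Springer, 1983.

\bibitem{Ga} T. Ganelius, \emph{The zeros of the partial sums of power series}, Duke Math. J. \textbf{30} (1963), 533--540.

\bibitem{Je} R. Jentzsch, \emph{Untersuchungen zur Theorie der Folgen analytischer Funktionen}, Acta Math. \textbf{41} (1918), 219--251.

\bibitem{NR} D. J. Newman and T. J. Rivlin, \emph{The zeros of the partial sums of the exponential function}, J. Approx. Theory \textbf{5} (1972), 405--412; correction, \textbf{16} (1976), 299--300.

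\bibitem{Ra} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{Ro} P. C. Rosenbloom, \emph{Distribution of zeros of polynomials}, in: Lectures on Functions of a Complex Variable, University of Michigan Press, 1955, 265--285.

\bibitem{SV} E. B. Saff and R. S. Varga, \emph{Zero-free parabolic regions for sequences of polynomials}, SIAM J. Math. Anal. \textbf{7} (1976), 344--357.

\bibitem{Si} B. Simon, \emph{Orthogonal Polynomials on the Unit Circle, Part 1}, American Mathematical Society, 2005.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.

\bibitem{Tu} P. Tur\'an, \emph{On a New Method of Analysis and Its Applications}, Wiley, 1984.

\bibitem{Va} A. R. Vargas, \emph{The Saff--Varga width conjecture and entire functions with simple exponential growth}, Constr. Approx. \textbf{49} (2019).

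\end{thebibliography}

\end{document}
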